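\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Abar}{\overline{A}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Aomoto cohomology at finite distance]{The Aomoto cohomology of a matroid at finite distance}
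\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We filter the Aomoto complex of an arbitrary matroid by its flats at infinity.
With this filtration we answer a question of Crowley and Proudfoot: the top cycles of the Orlik--Solomon boundary map project isomorphically onto Aomoto cohomology, and over any commutative ring we find exactly the weights for which they do.
It follows that the Whitehouse representation of every complex arrangement is, up to a determinant twist, a monodromy eigenspace in the cohomology of its Milnor fiber. We compute its character for all irreducible complex reflection groups.
\end{abstract}

\maketitle

\section{Introduction}
The Aomoto complex of an affine hyperplane arrangement is its Orlik--Solomon algebra $B$, with the differential given by multiplication by a weighted sum $\omega=\sum_f\lambda_fu_f$ of the generators.
For suitable weights it computes the cohomology of a rank one local system \cite{ESV}.
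It is defined for any matroid $M$ of rank $r$ with a marked element $e$, which plays the role of the hyperplane at infinity.
For generic weights its cohomology lies in the top degree $r-1$, and its dimension is Crapo's invariant $\beta(M)$ \cite{Yuz95}.
Falk and Terao \cite{FT} gave a basis, which depends on the weights and on an order of the hyperplanes.

The algebra $B$ has a second differential $\partial$, which lowers the degree and does not involve the weights.
The space $Z$ of its top cycles also has dimension $\beta(M)$.
For a complex arrangement, Pfister identified $Z$ with the logarithmic forms that have no pole at infinity on the wonderful model, and called it the \emph{cohomology at finite distance} (see \cite[Remark 1.8]{CPW}).
Crowley and Proudfoot asked whether $Z$ is a canonical model for Aomoto cohomology.

\begin{question}[{\cite[Remark 1.11]{CPW}}]
\label{question}
For generic weights, is the projection $Z\to H^{r-1}(B,\omega)$ an isomorphism for every arrangement, or even for every matroid?
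\end{question}

As recorded in \cite{CPW}, the answer was known to be positive in two cases.
Yuzvinsky \cite[Theorem 6.4(ii)]{Yuz95} treated the case in which $M$ is a free extension of $M\setminus e$.
For real arrangements it follows from a theorem of Eur and Lam on canonical forms of oriented matroids \cite[Theorem 5.2]{EL}.

The space $Z$ also matters in representation theory.
By \cite{CPW} it is a model for the \emph{Whitehouse representation} of the arrangement, the top degree of the internal zonotopal algebra of the Gale dual.
For the braid arrangement this is the classical Whitehouse module, which Denham \cite{Den00} found in the cohomology of the Milnor fiber in his proof of a conjecture of Hanlon and Stanley.
For the groups $G(m,1,n)$ it was computed by Berget \cite{Berget}.

The two known cases rely on a generic hyperplane at infinity or on bounded chambers, and a general matroid has neither.
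In the central Orlik--Solomon algebra one can use the fact that $\partial\omega+\omega\partial$ is a scalar.
This fails in $B$, where $\partial$ is not a derivation.

We recover the scalar identity on the graded pieces of a filtration.
Every flat $G$ containing $e$ has its own space of cycles $Z_G$.
The ideals generated by these spaces filter $B$, and the graded pieces are copies of the \emph{central} Orlik--Solomon algebras of the contractions $M/G$ (Theorem~\ref{thm:filtration}).
This answers Question~\ref{question} positively for all matroids and gives a formula for the inverse map (Theorem~\ref{thm:main}).
It also shows which weights are generic.
For connected $M$, over any commutative ring, the projection is an isomorphism if and only if $\sum_{f\notin G}\lambda_f$ is a unit for every proper flat $G\ni e$ with $M|G$ and $M/G$ connected (Theorem~\ref{thm:sharp}).
We then realize the Whitehouse representation of any complex arrangement in its Milnor fiber (Theorem~\ref{thm:milnor}) and obtain its character (Corollaries~\ref{cor:character} and~\ref{cor:reflection}).

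The vanishing of the lower cohomology under conditions at infinity is a by-product, and we do not claim it as new.
It is due to Cohen, Dimca and Orlik \cite{CDO} for local systems, and to Bailet and Yoshinaga \cite{BY} for Aomoto complexes of real arrangements.
Laplacians with eigenvalues indexed by flats were studied by Kook, Reiner and Stanton \cite{KRS} and by Denham \cite{Den01}.
The multiplicities $\beta(M|G)\beta(M/G)$ of Theorem~\ref{thm:sharp} are familiar from Varchenko's determinant formulas \cite{Var}.

\section{Definitions}
Throughout, $R$ is a commutative ring and $M$ is a loopless matroid of rank $r\geq1$ on a finite set $E$.
We fix an element $e\in E$.
We write $\rk$ and $\cl$ for rank and closure, and $\mu(X,Y)$ for the M\"obius function of the lattice of flats.
The restriction and the contraction are denoted by $M|G$ and $M/G$.

\begin{definition}
Consider the exterior $R$-algebra on generators $u_f$, $f\in E$, and its graded derivation $\partial$ with $\partial u_f=1$.
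The \emph{Orlik--Solomon algebra} $A=A(M)$ is its quotient by the elements $\partial u_C$, where $C$ is a circuit and $u_C=\prod_{f\in C}u_f$.
For the empty matroid we set $A=R$.
\end{definition}

The derivation $\partial$ descends to $A$, and $u_I=0$ if $I$ is dependent.
For a flat $X$, let $A_X$ be the span of the monomials $u_I$ with $I$ a basis of $X$.
We use the following standard facts, see \cite[\S7.10]{Bjorner} and \cite[Chapter 3]{OT}.

\begin{proposition}
We have $A=\bigoplus_XA_X$.
The module $A_X$ is free of rank $|\mu(\emptyset,X)|$ and is obtained by base change from $\Z$.
For every flat $X$ we have $A(M|X)=\bigoplus_{Y\subseteq X}A_Y$.
\end{proposition}

\begin{definition}
Let $B=B(M)=\bigoplus_{X\not\ni e}A_X$, and let $\Abar\subseteq A$ be the subalgebra generated by the elements $v_f=u_f-u_e$.
\end{definition}

The submodule $B$ is stable under $\partial$ and lies in degrees $0,\dots,r-1$.

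\begin{lemma}
\label{lemma:B}
We have $A=B\oplus u_eA=\Abar\oplus u_e\Abar$, and multiplication by $u_e$ is injective on $\Abar$.
The projection $\Abar\to A/u_eA\cong B$ is an isomorphism with inverse $b\mapsto b-u_e\partial b$.
\end{lemma}
\begin{proof}
If $a\in A_X$ and $e\in X$, then $u_ea=0$, so $0=\partial(u_ea)=a-u_e\partial a$.
Hence $u_eA=\bigoplus_{X\ni e}A_X$, which gives $A=B\oplus u_eA$ and $u_eA=u_eB$.
For $b\in B$, the component of $\partial(u_eb)=b-u_e\partial b$ in $B$ is $b$.
Thus $\ker\partial\cap u_eA=0$.
Since $\Abar\subseteq\ker\partial$, the projection $\Abar\to B$ is injective.
It is onto, with the stated inverse, because $\prod_{f\in I}v_f=u_I-u_e\partial u_I$.
Finally, $\partial(u_ea)=a$ for $a\in\Abar$.
\end{proof}

We give $B$ the algebra structure of $A/u_eA$.
We write $a\cdot b$ for the product in $B$ and $ab$ for the product in $A$.
Under Lemma~\ref{lemma:B}, $B$ is the reduced Orlik--Solomon algebra and $\partial|_B$ is the operator called $\partial_e$ in \cite[\S1.4]{CPW}.

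\begin{definition}
Given weights $\lambda_f\in R$ for $f\neq e$, put $\omega=\sum_{f\neq e}\lambda_fu_f$ and $\lambda(S)=\sum_{f\in S}\lambda_f$.
The \emph{Aomoto complex} is $B$ with the differential $b\mapsto\omega\cdot b$, also denoted by $\omega$.
The \emph{cohomology at finite distance} is $Z=B^{r-1}\cap\ker\partial$.
\end{definition}

Let $\cL$ be the lattice of flats that contain $e$, the \emph{flats at infinity}.
For $G\in\cL$ we set
\[
B_G=\bigoplus_{X\not\ni e,\ \cl(X\cup e)=G}A_X,\qquad Z_G=B_G\cap\ker\partial .
\]
Then $B=\bigoplus_{G\in\cL}B_G$, and $B_G$ is the top degree $\rk G-1$ of $B(M|G)$.
Thus $Z_G$ is the cohomology at finite distance of $M|G$.
In particular $Z_E=Z$ and $Z_{\cl(e)}=R$.

By Lemma~\ref{lemma:B}, the Poincar\'e polynomial of $A$ is $1+t$ times that of $B$.
Crapo's invariant is therefore
\begin{equation}
\label{eq:beta}
\beta(M)=\sum_p(-1)^{r-1-p}\operatorname{rank}B^p .
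\end{equation}
It is nonzero if and only if $M$ is connected \cite{Crapo}.

\section{Filtration by the flats at infinity}

In this section we construct the filtration and find its graded pieces.
Let $J_k$ be the ideal of $B$ generated by the spaces $Z_G$ with $G\in\cL$ and $\rk G\geq k$.
Since $Z$ lies in the top degree, we have
\[
B=J_1\supseteq J_2\supseteq\dots\supseteq J_r=Z\supseteq J_{r+1}=0 .
\]
For $G\in\cL$ the matroid $M/G$ is loopless.
We put $\omega_G=\sum_{f\notin G}\lambda_fu_f\in A(M/G)$.

\begin{lemma}
\label{lemma:products}
Let $G\in\cL$, $b\in B_G$ and $I\subseteq E$.
If $I$ is an independent set of $M/G$, then $u_I\cdot b=u_Ib\in B_{\cl(G\cup I)}$.
Otherwise $u_I\cdot b=0$.
\end{lemma}
\begin{proof}
We may assume that $b=u_K$, where $e\notin K$ and $K\cup e$ is a basis of $G$.
The set $I$ is independent in $M/G$ exactly when it is disjoint from $K\cup e$ and $I\cup K\cup e$ is independent in $M$.
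In that case $u_Iu_K\in A_X$ for the flat $X=\cl(I\cup K)$, which does not contain $e$.
Otherwise $u_Iu_K$ is zero or lies in $A_X$ for a flat $X\ni e$, and so it belongs to $u_eA$.
\end{proof}

\begin{lemma}
\label{lemma:surjection}
The ideals $J_k$ are stable under $\partial$.
The rule $u_I\otimes z\mapsto u_I\cdot z$ defines a surjection
\[
\pi_k\colon\bigoplus_{G\in\cL,\ \rk G=k}A(M/G)\otimes Z_G\longrightarrow J_k/J_{k+1}.
\]
It carries $\partial\otimes1$ to $\partial$, and on the summand of $G$ it carries $\omega_G\otimes1$ to $\omega$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:products}, $J_k$ is spanned by the elements $u_Iz$, where $z\in Z_G$, $\rk G\geq k$, and $I$ is independent in $M/G$.
These products are taken in $A$, where $\partial$ is a derivation.
Since $\partial z=0$, we get
\begin{equation}
\label{eq:leibniz}
\partial(u_I\cdot z)=(\partial u_I)z=(\partial u_I)\cdot z .
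\end{equation}
This proves the first claim.

Now let $\rk G=k$ and $z\in Z_G$, and let $C$ be a circuit of $M/G$.
All the sets $C\setminus c$, for $c\in C$, are independent in $M/G$.
Together with $G$ each of them spans the same flat $G'=\cl(G\cup C)$, of rank $k+|C|-1>k$.
By Lemma~\ref{lemma:products},
\[
(\partial u_C)\cdot z=(\partial u_C)z\in B_{G'} .
\]
This is a product of two cycles of $A$, so it lies in $Z_{G'}\subseteq J_{k+1}$.
As $J_{k+1}$ is an ideal, the map $\pi_k$ is well defined.
It is surjective by the description of $J_k$ above.

The compatibility with $\partial$ is \eqref{eq:leibniz}, because the monomials of independent sets span $A(M/G)$.
The compatibility with $\omega$ holds because $u_f\cdot z=0$ for $f\in G$.
\end{proof}

Let $\Delta=\partial\omega+\omega\partial$, an endomorphism of $B$.
It commutes with both differentials and preserves the filtration.
Both differentials vanish on $Z$, so they act on $B/Z$.

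\begin{lemma}
\label{lemma:laplacian}
The operator
\[
\prod_{G\in\cL,\ G\neq E}\bigl(\Delta-\lambda(E\setminus G)\bigr)
\]
maps $B$ into $Z$.
If $\lambda(E\setminus G)$ is a unit for all $G\in\cL\setminus\{E\}$, then $B/Z$ is exact for $\omega$ and for $\partial$.
\end{lemma}
\begin{proof}
On $A(M/G)$ the operator $\partial$ is a derivation, so $\partial\omega_G+\omega_G\partial=\lambda(E\setminus G)$.
By Lemma~\ref{lemma:surjection}, $\Delta$ acts by this scalar on the image of $A(M/G)\otimes Z_G$ in $J_k/J_{k+1}$.
Hence, for $k<r$, the product of the factors with $\rk G=k$ maps $J_k$ into $J_{k+1}$.
This gives the first claim.

Under the hypothesis, $\Delta$ is annihilated on $B/Z$ by a polynomial whose constant term is a unit.
It is therefore invertible on $B/Z$.
It is also null-homotopic for each of the two differentials, so both have zero homology.
\end{proof}

The next lemma is known, see \cite{WW} and \cite[Remark 1.8]{CPW}.
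We include a short proof.

\begin{lemma}
\label{lemma:free}
The module $Z$ is free of rank $\beta(M)$ and is obtained by base change from $\Z$.
\end{lemma}
\begin{proof}
Let $\Bbbk$ be a field.
Apply Lemma~\ref{lemma:laplacian} over the field of rational functions $\Bbbk(t_f:f\neq e)$, with $\lambda_f=t_f$.
It shows that $(B,\partial)$ has no homology below degree $r-1$ over that field, and hence over $\Bbbk$.
Since $\Bbbk$ is arbitrary, the universal coefficient theorem gives the same over $\Z$.
So over $\Z$ the sequence
\[
0\to Z\to B^{r-1}\xrightarrow{\partial}\dots\xrightarrow{\partial}B^0\to0
\]
is an exact sequence of free abelian groups.
It splits, and stays exact after any base change.
The rank of $Z$ is given by \eqref{eq:beta}.
\end{proof}

\begin{theorem}
\label{thm:filtration}
For every $k$ the map $\pi_k$ is an isomorphism.
Thus the associated graded of $B$ is
\[
\bigoplus_{G\in\cL}A(M/G)\otimes Z_G ,
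\]
compatibly with both differentials, where $Z_G$ is free of rank $\beta(M|G)$ and is placed in degree $\rk G-1$.
\end{theorem}
\begin{proof}
Let $n(G)$ be the rank of $B_G$.
Formula \eqref{eq:beta} for $M|G$ reads
\[
(-1)^{\rk G}\beta(M|G)=\sum_{G'\in\cL,\ G'\subseteq G}(-1)^{\rk G'}n(G').
\]
The sign of $\mu(G,G')$ is $(-1)^{\rk G'-\rk G}$, so M\"obius inversion in $\cL$ gives
\[
n(G')=\sum_{G\in\cL,\ G\subseteq G'}|\mu(G,G')|\,\beta(M|G).
\]
Summing over $G'$ and applying Lemma~\ref{lemma:free} to each $M|G$, we obtain
\[
\operatorname{rank}B=\sum_{G\in\cL}\operatorname{rank}\bigl(A(M/G)\otimes Z_G\bigr).
\]

For each $k$, choose a basis of the source of $\pi_k$ and lift its image to $J_k$.
By Lemma~\ref{lemma:surjection}, the lifts of level at least $k$ span $J_k$.
In particular all the lifts together span $B$.
Their number is the rank of the free module $B$, so they form a basis.
A nonzero element of $\ker\pi_k$ would give a linear relation between lifts of level $k$ and lifts of higher level.
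Hence $\pi_k$ is injective.
\end{proof}

\begin{remark}
The theorem determines the spectrum of $\Delta$.
Its characteristic polynomial on $B^p$ is
\[
\prod_{G\in\cL}\bigl(x-\lambda(E\setminus G)\bigr)^{\beta(M|G)\,\operatorname{rank}A^{p+1-\rk G}(M/G)} .
\]
\end{remark}

\section{Answer to the Crowley--Proudfoot question}

We first answer the question as it was posed, and then determine all the weights for which the answer holds.

\begin{theorem}
\label{thm:main}
Let $M$ be any loopless matroid.
Assume that $\lambda(E\setminus G)$ is a unit of $R$ for every flat $G\neq E$ containing $e$.
Then $H^p(B,\omega)=0$ for $p\neq r-1$, and the projection
\[
Z\longrightarrow H^{r-1}(B,\omega)
\]
is an isomorphism.
Its inverse sends the class of $b\in B^{r-1}$ to
\begin{equation}
\label{eq:inverse}
\prod_{G\in\cL,\ G\neq E}\left(1-\frac{\omega\partial}{\lambda(E\setminus G)}\right)b .
\end{equation}
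\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:laplacian} the complex $(B/Z,\omega)$ is exact, so the inclusion of $Z$ in $(B,\omega)$ is a quasi-isomorphism.
On $B^{r-1}$ we have $\Delta=\omega\partial$, so the same lemma shows that \eqref{eq:inverse} lies in $Z$.
It is congruent to $b$ modulo $\omega\cdot B^{r-2}$.
\end{proof}

The hypothesis holds for generic weights over an infinite field, and for all positive real weights.
So the answer to Question~\ref{question} is positive.

Following \cite{FS}, a nonempty flat $G\neq E$ of a connected matroid is a \emph{flacet} if both $M|G$ and $M/G$ are connected.

\begin{lemma}
\label{lemma:flacet}
Assume that $M$ is connected.
Let $G\in\cL\setminus\{E\}$ be such that $M|G$ is connected, and let $K$ be a connected component of $M/G$.
Then $E\setminus K$ is a flacet containing $e$.
\end{lemma}
\begin{proof}
Put $G_1=E\setminus K\supseteq G$.
The contraction $M/G_1=(M/G)|K$ is loopless and connected, so $G_1$ is a flat.
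It remains to show that $M|G_1$ is connected.

Suppose it is not.
As $M|G$ is connected, $M|G_1$ has a nonempty separator $S$ disjoint from $G$.
Then $S$ has the same rank in $M/G$ as in $M$.
Moreover, $S$ is a separator of $(M|G_1)/G$, which is a direct summand of $M/G$.
Thus $S$ is a separator of $M/G$, that is,
\[
\rk E-\rk G=\rk S+\bigl(\rk(E\setminus S)-\rk G\bigr).
\]
Hence $S$ is a nonempty proper separator of $M$, a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:top}
Let $R$ be a field.
\begin{enumerate}
\item For all weights, $\dim H^{r-1}(B,\omega)\geq\beta(M)$.
\item If $\alpha=\sum_{f\in E}\lambda_fu_f$ and $\sum_{f\in E}\lambda_f=0$, then $\dim H^r(A,\alpha)\geq\beta(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $H^{r-1}(B,\omega)$ is the cokernel of a matrix whose entries are linear in the weights.
For indeterminate weights it has dimension $\beta(M)$, by Theorem~\ref{thm:main} and Lemma~\ref{lemma:free}.
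The rank of a matrix cannot increase under specialization, which proves (1).

In (2) we have $\alpha=\sum_{f\neq e}\lambda_fv_f\in\Abar$.
So $A=\Abar\oplus u_e\Abar$ is a decomposition of complexes, and Lemma~\ref{lemma:B} gives $H^r(A,\alpha)\cong H^{r-1}(B,\omega)$.
\end{proof}

\begin{theorem}
\label{thm:sharp}
Let $M$ be connected and let $R$ be any commutative ring.
The following are equivalent:
\begin{enumerate}
\item the inclusion of $Z$ in $(B,\omega)$ is a quasi-isomorphism;
\item the projection $Z\to H^{r-1}(B,\omega)$ is an isomorphism;
\item the projection $Z\to H^{r-1}(B,\omega)$ is surjective;
\item $\lambda(E\setminus G)$ is a unit for every flacet $G$ containing $e$.
\end{enumerate}
If $R$ is a field and $\lambda(E\setminus G)=0$ for a flacet $G\ni e$, then the cokernel of the projection has dimension at least $\beta(M|G)\beta(M/G)>0$.
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3).

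Assume (4).
By Theorem~\ref{thm:filtration}, in order to prove (1) it suffices to show that $A(M/G)\otimes Z_G$ is exact for every $G\in\cL\setminus\{E\}$.
If $M|G$ is disconnected, then $Z_G=0$.
Otherwise choose a component $K$ of $M/G$.
By Lemma~\ref{lemma:flacet} and (4), $\lambda(K)$ is a unit.
Let $\partial_K$ be the graded derivation that sends $u_f$ to $1$ for $f\in K$ and to $0$ for $f\notin K$.
Every circuit $C$ of $M/G$ is contained in $K$ or disjoint from it, so $\partial_K\partial u_C=0$ and $\partial_K$ acts on $A(M/G)$.
The identity
\[
\partial_K\omega_G+\omega_G\partial_K=\lambda(K)
\]
shows that $(A(M/G),\omega_G)$ is contractible.
This proves (1).

Next we prove the last assertion.
The cokernel of the projection is
\begin{equation}
\label{eq:cokernel}
B^{r-1}/(Z+\omega\cdot B^{r-2})=H^{r-1}(B/Z,\omega).
\end{equation}
Its dimension cannot decrease under specialization of the weights.
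So we may extend the field and replace $\lambda$ by the generic point of the hyperplane $\lambda(E\setminus G)=0$.
The linear forms $\lambda(E\setminus G')$, for $G'\in\cL\setminus\{E\}$, have distinct nonempty supports.
Hence only the one with $G'=G$ vanishes at this point, and $A(M/G')$ is contractible for all the other $G'$.
Theorem~\ref{thm:filtration} now gives
\[
H^{r-1}(B/Z,\omega)\cong H^{r-\rk G}\bigl(A(M/G),\omega_G\bigr)\otimes Z_G .
\]
By Lemma~\ref{lemma:top}(2) for $M/G$, this has dimension at least $\beta(M/G)\beta(M|G)$.

Finally, suppose that (4) fails for a flacet $G$.
Choose a maximal ideal of $R$ containing $\lambda(E\setminus G)$.
The module \eqref{eq:cokernel} commutes with base change, by Lemma~\ref{lemma:free}, and we have just seen that it is nonzero over the residue field.
So (3) fails.
\end{proof}

\begin{remark}
The disconnected case has an exact answer too.
Let $E_0\ni e,E_1,\dots,E_m$ be the components of $M$, with $m\geq1$.
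Then $Z=0$, and the Aomoto complex is
\[
B(M|E_0)\otimes A(M|E_1)\otimes\dots\otimes A(M|E_m).
\]
Its top cohomology is the tensor product of the top cohomologies of the factors.
Over a field, Lemma~\ref{lemma:top} shows that this product vanishes if and only if $\lambda(E_i)\neq0$ for some $i\geq1$.
Passing to residue fields, we see that over any ring the projection is an isomorphism if and only if $\lambda(E_1),\dots,\lambda(E_m)$ generate the unit ideal.
\end{remark}

\section{Character of the Whitehouse representation}

Now let $R=\C$, and let $M$ be the matroid of an essential central arrangement $\cA$ of $N$ distinct hyperplanes $\ker\ell_f$ in a complex vector space $V$ of dimension $r$.
Let $U\subseteq\PP(V)$ be the complement of the arrangement.
Setting $u_f=\dd\ell_f/\ell_f$ identifies $A$ with an algebra of rational forms on $V$ \cite{OT}.
The operator $\partial$ becomes the contraction $\iota$ with the Euler vector field, and $\Abar$ consists of forms on $U$.
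By Lemma~\ref{lemma:B}, the isomorphism $B\cong\Abar$ is the identity on $Z$.

Let $\Gamma\subseteq GL(V)$ be the group that preserves $\cA$.
It acts on forms by $g\cdot\eta=(g^{-1})^*\eta$.
The \emph{Whitehouse representation} $W(\cA)$ of $\Gamma$ is the degree $r-1$ part of the internal zonotopal algebra $\mathrm{IZ}(\cA^!)$ of the Gale dual of $\cA$ \cite[\S1.3]{CPW}.
We use the following two results.

\begin{theorem}[{\cite[Theorems B and C]{CPW}}]
\label{thm:CP}
The space of rational $r$-forms $\Omega=\ell_e^{-1}u_eZ$ does not depend on $e$ and is stable under $\Gamma$.
There is an isomorphism of $\Gamma$-representations $W(\cA)\cong\Omega\otimes\Lambda^rV^*$.
\end{theorem}

\begin{theorem}[\cite{ESV}]
\label{thm:ESV}
Let $\alpha=\sum_{f\in E}\lambda_fu_f$ with $\sum_{f\in E}\lambda_f=0$.
Assume that $\lambda(X)$ is not a positive integer for any flat $X$.
Then the inclusion of $(\Abar,\alpha)$ in the complex of regular forms on $U$, with differential $\dd+\alpha$, is a quasi-isomorphism.
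\end{theorem}

Put $Q=\prod_f\ell_f$ and $\xi=\exp(2\pi i/N)$.
The \emph{Milnor fiber} is $F=Q^{-1}(1)$, and its monodromy $h$ is multiplication by $\xi$.
We write $H^p(F)_{\xi^{-1}}$ for the $\xi^{-1}$-eigenspace of $h^*$ on $H^p(F;\C)$.
The subgroup $\Gamma_1\subseteq\Gamma$ that fixes $Q$ acts on $F$, and $\Gamma$ is generated by $\Gamma_1$ and the scalars.

\begin{theorem}
\label{thm:milnor}
We have $H^p(F)_{\xi^{-1}}=0$ for $p\neq r-1$, and $\eta\mapsto[\iota\eta|_F]$ is an isomorphism $\Omega\to H^{r-1}(F)_{\xi^{-1}}$.
Hence
\[
W(\cA)\cong H^{r-1}(F)_{\xi^{-1}}\otimes\Lambda^rV^*
\]
as representations of $\Gamma_1$.
\end{theorem}
\begin{proof}
The variety $F$ is smooth and affine, so its cohomology is computed by regular forms.
The map $F\to U$ is a cyclic \'etale cover whose group is generated by $h$.
The function $\ell_e^{-1}$ is a unit on $F$ and satisfies $h^*\ell_e^{-1}=\xi^{-1}\ell_e^{-1}$.
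So the regular forms on $F$ with eigenvalue $\xi^{-1}$ are exactly the forms $\ell_e^{-1}\theta$, with $\theta$ a regular form on $U$.

On $F$ we have $\sum_fu_f=0$, and therefore $-u_e=\alpha$, where $\alpha=\frac1N\sum_{f\neq e}v_f$.
It follows that
\[
\dd(\ell_e^{-1}\theta)=\ell_e^{-1}(\dd\theta+\alpha\wedge\theta).
\]
The weight of a flat $X$ for $\alpha$ is $|X|/N$ if $e\notin X$, and $|X|/N-1$ if $e\in X$.
It is always less than $1$.
By Theorem~\ref{thm:ESV}, the map $\theta\mapsto\ell_e^{-1}\theta$ induces isomorphisms $H^p(\Abar,\alpha)\cong H^p(F)_{\xi^{-1}}$.

The complex $(\Abar,\alpha)$ is the Aomoto complex with $\lambda_f=1/N$ for all $f\neq e$.
These weights are positive, so Theorem~\ref{thm:main} applies.
It gives the vanishing, and it shows that $z\mapsto[\ell_e^{-1}z]$ is an isomorphism $Z\to H^{r-1}(F)_{\xi^{-1}}$.
For $z\in Z$ we have $\iota(\ell_e^{-1}u_ez)=\ell_e^{-1}z$, so this is the map in the statement.
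It is equivariant because $\Gamma_1$ preserves $F$ and the Euler vector field.
The last claim follows from Theorem~\ref{thm:CP}.
\end{proof}

For $g\in\Gamma$ and $\zeta\in\C^*$, let $V(g,\zeta)$ be the $\zeta$-eigenspace of $g$, and put $U_{g,\zeta}=U\cap\PP(V(g,\zeta))$.
We denote the Euler characteristic by $\chi$.

\begin{corollary}
\label{cor:character}
If $g\in\Gamma$ has finite order, then
\begin{equation}
\label{eq:character}
\tr(g\mid W(\cA))=\frac{(-1)^{r-1}}{\det g}\sum_\zeta\zeta\,\chi(U_{g,\zeta}).
\end{equation}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:CP} we must show that $\tr(g\mid\Omega)=(-1)^{r-1}\sum_\zeta\zeta\,\chi(U_{g,\zeta})$.
Multiplying $g$ by a root of unity $t$ multiplies both sides by $t$, so we may assume $g\in\Gamma_1$.
Then $U_{g,\zeta}$ is empty unless $\zeta^N=1$.

An $N$-th root of unity $\zeta$, viewed as an element of $\Gamma_1$, acts on $H^p(F)_{\xi^{-1}}$ as multiplication by $\zeta$.
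The Lefschetz number of an automorphism of finite order is the Euler characteristic of its fixed locus.
Projecting onto the eigenspace and using Theorem~\ref{thm:milnor}, we get
\[
(-1)^{r-1}\tr(g\mid\Omega)=\frac1N\sum_{\zeta^N=1}\zeta\,\chi\bigl(F^{\zeta^{-1}g}\bigr).
\]
The fixed locus $F^{\zeta^{-1}g}=F\cap V(g,\zeta)$ is an $N$-fold cover of $U_{g,\zeta}$, which gives the claim.
\end{proof}

Suppose now that $\cA$ is the arrangement of an irreducible finite complex reflection group, with codegrees $0=d_1^*\leq d_2^*\leq\dots\leq d_r^*$.
An element $g$ of the group is \emph{$\zeta$-regular} if $U_{g,\zeta}\neq\emptyset$.
We put
\[
\kappa(d)=\prod_{i\geq2,\ d\mid d_i^*}(-d_i^*).
\]
Regular elements were used in the same way by Denham and Lemire \cite{DL} to compute equivariant Euler characteristics of Milnor fibers.

\begin{corollary}
\label{cor:reflection}
For an element $g$ of order $d$ of the reflection group,
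\[
\tr(g\mid W(\cA))=\frac{(-1)^{r-1}\kappa(d)}{\det g}\sum_{\zeta:\ g\text{ is }\zeta\text{-regular}}\zeta .
\]
For a Weyl group the character is $(-1)^{r-1}\det(g)\,\mu(d)\,\kappa(d)$ on regular elements of order $d$, and zero on all other elements.
Here $\mu(d)$ is the classical M\"obius function.
\end{corollary}
\begin{proof}
Let $g$ be $\zeta$-regular.
By Springer theory \cite[Chapter 11]{LT}, $\zeta$ has order $d$ and the centralizer of $g$ acts on $V(g,\zeta)$ as a reflection group.
Its reflecting hyperplanes are the traces of those of $\cA$, and its codegrees are the $d_i^*$ divisible by $d$.
By the Orlik--Solomon formula \cite[Chapter 6]{OT}, the complement of these hyperplanes has Poincar\'e polynomial $\prod_{d\mid d_i^*}(1+(d_i^*+1)t)$.
Dividing by $1+t$ and setting $t=-1$ gives $\chi(U_{g,\zeta})=\kappa(d)$.
Now apply \eqref{eq:character}.

A Weyl group and its hyperplanes are defined over $\mathbb{Q}$.
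So a regular element of order $d$ is $\zeta$-regular for every primitive $d$-th root of unity $\zeta$, and these roots sum to $\mu(d)$.
\end{proof}

\begin{remark}
For $S_n$ and $d\geq2$, the corollary gives $-\mu(d)d^{k-1}(k-1)!$ on the cycle type $(d^k)$ and $\mu(d)d^{k-1}(k-1)!$ on the cycle type $(d^k,1)$.
It gives $(n-2)!$ at the identity and zero elsewhere.
This is the character of the classical Whitehouse module $\Ind_{S_{n-1}}^{S_n}Lie_{n-1}-Lie_n$.

For the Weyl group of type $E_8$ the nonzero codegrees are $6,10,12,16,18,22,28$.
The character is supported on the regular elements whose order divides $30$, with the following values.
\[
\begin{array}{c|cccccccc}
d&1&2&3&6&5&10&15&30\\ \hline
\tr&127733760&-127733760&-1296&1296&-10&10&-1&1
\end{array}
\]
\end{remark}

We end with a graded version of \eqref{eq:character}, which also checks it independently.
The proof combines known results.
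It splits the Orlik--Terao algebra by support and then cancels a symmetric algebra against an exterior algebra, as Pagaria \cite{Pagaria} does in type $A$.
Let $\mu_g$ be the M\"obius function of the lattice of $g$-stable intersections $Y$ of hyperplanes of $\cA$, ordered by reverse inclusion.

\begin{proposition}
\label{prop:graded}
If $g\in\Gamma$ has finite order, then
\[
\sum_i\tr\bigl(g\mid\mathrm{IZ}^i(\cA^!)\bigr)q^i=\sum_{gY=Y}\mu_g(V,Y)\,(-q)^{\codim Y}\,\frac{\det(1-qg^{-1}\mid Y)}{\det(g\mid V/Y)} .
\]
\end{proposition}
\begin{proof}
Let $OT$ be the algebra generated by the functions $1/\ell_f$, each placed in degree $1$.
By \cite{BV,Terao}, $OT=\bigoplus_YT_Y$, where $T_Y$ is spanned by the monomials whose poles intersect in $Y$.
By the same references, differentiation makes $T_Y$ a free $\Sym(V/Y)$-module, generated by its part of degree $\codim Y$.
That part is $A_Y\otimes\det(V/Y)$, where $A_Y$ is the summand of $A$ for the flat corresponding to $Y$.

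If $Y\neq V$ is $g$-stable, the complex $(\bigoplus_{Y'\supseteq Y}A_{Y'},\partial)$ is exact.
Taking traces gives the recursion that defines $\mu_g$, so $\tr(g\mid A_Y)=(-1)^{\codim Y}\mu_g(V,Y)$.
The graded trace of $g$ on $OT$ is therefore
\[
\sum_{gY=Y}\mu_g(V,Y)\,(-q)^{\codim Y}\frac{\det(g\mid V/Y)}{\det(1-qg\mid V/Y)} .
\]
There is a canonical copy of $V$ in degree $1$ such that $OT$ is free over $\Sym V$ \cite[Proposition 7]{PS}.
The quotient $OT/(V)$ is dual to $\mathrm{IZ}(\cA^!)$, equivariantly \cite{CPZ}.
So it remains to multiply by $\det(1-qg\mid V)$ and to replace $g$ by $g^{-1}$.
\end{proof}

The coefficient of $q^{r-1}$ in Proposition~\ref{prop:graded} is
\[
\frac{(-1)^{r-1}}{\det g}\sum_{gY=Y}\mu_g(V,Y)\tr(g\mid Y).
\]
The smallest intersection that contains an eigenvector of $g$ is $g$-stable, so M\"obius inversion gives $\chi(U_{g,\zeta})=\sum_Y\mu_g(V,Y)\dim(Y\cap V(g,\zeta))$.
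Thus this coefficient agrees with \eqref{eq:character}.

\begin{thebibliography}{CDO03}

\bibitem[BY16]{BY} P.~Bailet and M.~Yoshinaga, \emph{Vanishing results for the Aomoto complex of real hyperplane arrangements via minimality}, J. Singul. \textbf{14} (2016).

\bibitem[Ber18]{Berget} A.~Berget, \emph{Internal zonotopal algebras and the monomial reflection groups $G(m,1,n)$}, J. Combin. Theory Ser. A \textbf{159} (2018).

\bibitem[Bj\"o92]{Bjorner} A.~Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, in: Matroid applications, Cambridge University Press, 1992.

\bibitem[BV99]{BV} M.~Brion and M.~Vergne, \emph{Arrangement of hyperplanes I: rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup. \textbf{32} (1999).

\bibitem[CDO03]{CDO} D.~Cohen, A.~Dimca and P.~Orlik, \emph{Nonresonance conditions for arrangements}, Ann. Inst. Fourier \textbf{53} (2003).

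\bibitem[Cra67]{Crapo} H.~Crapo, \emph{A higher invariant for matroids}, J. Combin. Theory \textbf{2} (1967).

\bibitem[CP25]{CPZ} C.~Crowley and N.~Proudfoot, \emph{The geometry of zonotopal algebras II: Orlik--Terao algebras and Schubert varieties}, arXiv:2505.05324.

\bibitem[CP26]{CPW} C.~Crowley and N.~Proudfoot, \emph{Whitehouse representations and canonical forms}, arXiv:2612.12165.

\bibitem[Den00]{Den00} G.~Denham, \emph{Hanlon and Stanley's conjecture and the Milnor fibre of a braid arrangement}, J. Algebraic Combin. \textbf{11} (2000).

\bibitem[Den01]{Den01} G.~Denham, \emph{The combinatorial Laplacian of the Tutte complex}, J. Algebra \textbf{242} (2001).

\bibitem[DL02]{DL} G.~Denham and N.~Lemire, \emph{Equivariant Euler characteristics of discriminants of reflection groups}, Indag. Math. \textbf{13} (2002).

\bibitem[ESV92]{ESV} H.~Esnault, V.~Schechtman and E.~Viehweg, \emph{Cohomology of local systems on the complement of hyperplanes}, Invent. Math. \textbf{109} (1992); erratum, \textbf{112} (1993).

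\bibitem[EL26]{EL} C.~Eur and T.~Lam, \emph{Canonical forms of oriented matroids}, 2026.

\bibitem[FT97]{FT} M.~Falk and H.~Terao, \emph{$\beta$nbc-bases for cohomology of local systems on hyperplane complements}, Trans. Amer. Math. Soc. \textbf{349} (1997).

\bibitem[FS05]{FS} E.~M.~Feichtner and B.~Sturmfels, \emph{Matroid polytopes, nested sets and Bergman fans}, Port. Math. \textbf{62} (2005).

\bibitem[KRS00]{KRS} W.~Kook, V.~Reiner and D.~Stanton, \emph{Combinatorial Laplacians of matroid complexes}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem[LT09]{LT} G.~Lehrer and D.~Taylor, \emph{Unitary reflection groups}, Cambridge University Press, 2009.

\bibitem[OT92]{OT} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem[Pag22]{Pagaria} R.~Pagaria, \emph{The Frobenius character of the Orlik--Terao algebra of type A}, arXiv preprint, 2022.

\bibitem[PS06]{PS} N.~Proudfoot and D.~Speyer, \emph{A broken circuit ring}, Beitr\"age Algebra Geom. \textbf{47} (2006).

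\bibitem[Ter02]{Terao} H.~Terao, \emph{Algebras generated by reciprocals of linear forms}, J. Algebra \textbf{250} (2002).

\bibitem[Var93]{Var} A.~Varchenko, \emph{Bilinear form of real configuration of hyperplanes}, Adv. Math. \textbf{97} (1993).

\bibitem[WW86]{WW} M.~Wachs and J.~Walker, \emph{On geometric semilattices}, Order \textbf{2} (1986).

\bibitem[Yuz95]{Yuz95} S.~Yuzvinsky, \emph{Cohomology of the Brieskorn--Orlik--Solomon algebras}, Comm. Algebra \textbf{23} (1995).

\end{thebibliography}

\end{document}
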